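\documentclass[11pt]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PC}{{\normalfont\scshape Pure-Circuit}}

\title{The Computational Threshold for Agreeable Sets with Explicit Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of items is \emph{agreeable} to a group if no member would rather have the remaining items. For $n$ agents with monotonic preferences over $m$ items, an agreeable set of size at most $(m+n)/2$ always exists, and under additive utilities it can be found efficiently. We ask how close an efficient algorithm can come to this bound when each agent cares about at most $w$ items and writes down her utility for every combination of them. We show that the answer is $(m+nw^{1/2\pm o(1)})/2$. A simple deterministic algorithm achieves size $(m+n\sqrt{w})/2$, whereas for every $\varepsilon>0$ and every sufficiently large constant $w$, achieving size $(m+nw^{1/2-\varepsilon})/2$ is PPAD-hard, even for submodular utilities. Hence the problem is intractable even when every agent's entire preference is a table of constant size. The proof builds on the recent PCP theorem for PPAD. It also yields hardness for a circuit-free form of the Kneser problem, and for consensus halving of a set of items with any constant number of cuts per agent.
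\end{abstract}

\section{Introduction}

When a bundle of resources is handed to a family, a team, or a department, all members of the group receive the same bundle, although they may disagree about what it is worth. A modest requirement in this situation is that nobody in the group should prefer the items left out to the items taken. A bundle with this property is called \emph{agreeable} \cite{Suksompong16}. Taking everything is always agreeable, so the question is how few items the group can make do with.

As far as existence is concerned, the answer is known. Manurangsi and Suksompong \cite{ManurangsiSu19}, building on the work of Suksompong \cite{Suksompong16}, showed that $n$ agents with monotonic preferences over $m$ items always have an agreeable set of size at most $(m+n)/2$, and that this is tight for $n\leq m$. In other words, the group needs half of the items plus half an item per member. The proof goes through Lov\'asz's theorem on Kneser graphs \cite{Lovasz78} and gives no efficient way of finding the set.

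Algorithms have been sought in two directions. One is to compete with the smallest agreeable set of the given instance. Here the same authors obtained nearly tight approximation bounds for ordinal preferences, value oracles, and additive utilities \cite{ManurangsiSu17}. The other is to meet the guarantee $(m+n)/2$. Goldberg et al.\ \cite{GoldbergHoIg22} did so in polynomial time for additive utilities and for any constant number of agents, and Haviv \cite{Haviv24} did so, using randomization, when $n\geq m-O(\log m/\log\log m)$. The general case is listed as open in \cite{Haviv24}, and we are not aware of a published hardness result for it. The lower bounds of \cite{ManurangsiSu17} do not apply, because they concern the difficulty of finding an unusually small set. Neither does the PPAD-hardness of consensus halving for sets of items \cite{GoldbergHoIg22}, because the known reduction between the two problems goes in the opposite direction.

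A general monotonic preference is an object of exponential size, and one might suspect that any difficulty comes from the oracle or circuit through which it is accessed. In this paper, we show that the difficulty is already present when there is nothing to elicit. We consider agents who each care about at most $w$ items, for a constant $w$, and who report their utilities in full. For such agents we determine, up to a factor of $w^{o(1)}$, how many additional items per agent an efficient algorithm needs, unless all of PPAD can be solved efficiently.

In Section~\ref{sec:monotonic}, we allow arbitrary monotonic utilities of this kind and give a deterministic polynomial time algorithm that finds an agreeable set of size at most $(m+n\sqrt{w})/2$. The algorithm derandomizes the most naive approach: take a random half of the items, and then let each agent separately add what she is missing.

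Next, in Section~\ref{sec:submodular}, we prove our main result, which says that this approach is essentially optimal. For every $\varepsilon>0$ and every sufficiently large constant $w$, it is PPAD-hard to find an agreeable set of size at most $(m+nw^{1/2-\varepsilon})/2$. This holds even if all utilities are submodular and each item matters to a bounded number of agents. Thus half an item per agent always suffices, and can be attained efficiently for additive utilities, but for submodular utilities no absolute constant number of items per agent can be attained efficiently. Our starting point is the PCP theorem for PPAD, conjectured by Babichenko et al.\ \cite{BabichenkoPaRu16} and proved in a recent preprint \cite{OpenAI26}. A reader who does not wish to rely on the preprint may read our hardness results as conditional on the conjecture.

Finally, in Section~\ref{sec:consequences}, we draw two consequences. The first concerns the search problem attached to Lov\'asz's theorem, whose complexity was raised by Deng et al.\ \cite{DengFeKu17}. It is PPAD-hard even in a version where the color classes are listed by tables of constant size. The second is that approximate consensus halving of a set of items, shown by Goldberg et al.\ to be PPAD-hard with $n$ cuts, remains so with any constant multiple of $n$ cuts.

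\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $S$ of $m$ items, and agent $i$ has a utility function $u_i:2^S\rightarrow\R_{\geq 0}$. For a set function $u$, a set $T$, and distinct items $x,x'\notin T$, we write
\begin{align*}
D_xu(T)&=u(T\cup\{x\})-u(T),\\
D_xD_{x'}u(T)&=u(T\cup\{x,x'\})-u(T\cup\{x\})-u(T\cup\{x'\})+u(T).
\end{align*}
The function $u$ is \emph{monotonic} if $D_xu\geq 0$ always holds, and \emph{submodular} if $D_xD_{x'}u\leq 0$ always holds. All utilities in this paper are monotonic. Expectations and probabilities over a finite set refer to the uniform distribution, and $\clip(t)=\max\{-1,\min\{1,t\}\}$.

\begin{definition}
A set $T\subseteq S$ is \emph{agreeable to agent $i$} if $u_i(T)\geq u_i(S\setminus T)$. It is \emph{agreeable} if it is agreeable to every agent.
\end{definition}

\begin{definition}
A utility function $u_i$ is \emph{$w$-local} if there is a set $S_i$ of at most $w$ items, called the items \emph{relevant} to $i$, such that $u_i(T)=u_i(T\cap S_i)$ for all $T$. Such a function is given by listing $S_i$ and the table of its $2^{|S_i|}$ values.
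\end{definition}

The following result guarantees that all the search problems we consider have a solution.

\begin{lemma}[\cite{Suksompong16,ManurangsiSu19}]
\label{lem:existence}
For any monotonic utilities, there is an agreeable set of size at most $\lfloor (m+n)/2\rfloor$.
\end{lemma}

For such problems, the usual evidence of intractability is hardness for a class such as PPAD \cite{Papadimitriou94}. We will reduce from the problem \PC{} of Deligkas et al.\ \cite{DeligkasFeHo24}.

\begin{definition}
An instance of \PC{} consists of a set $V$ of nodes and a set of gates, where each node is an output of exactly one gate and an input of exactly one gate. An assignment gives each node a value in $\{0,1,\bot\}$. There are two types of gates.
\begin{itemize}
\item A {\normalfont NAND} gate has two inputs and one output. It requires the output to be $0$ if both inputs are $1$, and to be $1$ if some input is $0$.
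\item A {\normalfont PURIFY} gate has one input and two outputs. It requires at least one output to lie in $\{0,1\}$, and both outputs to equal the input if the input lies in $\{0,1\}$.
\end{itemize}
A \emph{$\delta$-solution} is an assignment that violates at most a $\delta$ fraction of the gates.
\end{definition}

The PCP theorem for PPAD is proved in \cite{OpenAI26} for generalized circuits. By \cite[Theorem~2.2]{DeligkasFeHo26}, it is equivalent to the statement below.

\begin{lemma}[\cite{OpenAI26,DeligkasFeHo26}]
\label{lem:pcp}
There is a constant $\delta>0$ such that finding a $\delta$-solution of a \PC{} instance is PPAD-hard.
\end{lemma}

We fix this $\delta$ for the rest of the paper. We also need expanders of every size. The next lemma is standard, and follows for instance from \cite[Section~2.1]{Dinur07} by adding loops and taking a power.

\begin{lemma}
\label{lem:expander}
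There is an integer $d\geq 2$ such that for every $M\geq 1$, one can construct in time polynomial in $M$ an undirected $d$-regular multigraph on $M$ vertices whose random walk matrix $A$ satisfies $\|Af\|_2\leq\frac12\|f\|_2$ for every function $f$ of mean zero.
\end{lemma}

\section{Monotonic Utilities}
\label{sec:monotonic}

We begin with the upper bound. A random set is agreeable to any given agent with probability at least $1/2$, and by concentration of measure it is typically within $O(\sqrt{w})$ items of being so. This leads to the following algorithm, for which $w$ need not be constant.

\begin{theorem}
\label{thm:algorithm}
For $w$-local monotonic utilities, there is a deterministic algorithm, running in time polynomial in the size of the input, that computes an agreeable set of size at most $(m+n\sqrt{w})/2$.
\end{theorem}

\begin{proof}
By monotonicity, every superset of a set agreeable to $i$ is agreeable to $i$. Let $c_i(T)$ be the smallest number of items that must be added to $T$ to make it agreeable to $i$. This number depends only on $T\cap S_i$, and it changes by at most one when an item is added to $T$. For a uniformly random $T\subseteq S$, the Efron--Stein inequality \cite[Corollary~3.2]{BoucheronLuMa13} therefore gives $\Var(c_i)\leq w/4$.

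One of $T$ and $S\setminus T$ is always agreeable to $i$, so $\Pr[c_i>0]\leq 1/2$. By the Cauchy--Schwarz inequality,
\[(\E c_i)^2\leq\tfrac12\E[c_i^2]=\tfrac12\Var(c_i)+\tfrac12(\E c_i)^2.\]
Hence $\E c_i\leq\sqrt{w}/2$, and the expectation of $|T|+\sum_i c_i(T)$ is at most $(m+n\sqrt{w})/2$.

The table of $c_i$ can be computed from that of $u_i$ in polynomial time. We can thus evaluate this expectation conditioned on any decisions about individual items, and decide the items one at a time without increasing it. To the resulting set $T$ we add, for each agent $i$, a set of $c_i(T)$ items that makes $T$ agreeable to her. The union is agreeable and has the claimed size.
\end{proof}

\section{Submodular Utilities}
\label{sec:submodular}

The algorithm of Theorem~\ref{thm:algorithm} makes no attempt to reconcile the agents, and it pays a factor of $\sqrt{w}$ more per agent than Lemma~\ref{lem:existence} says is necessary. We now show that almost all of this loss is unavoidable.

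\begin{theorem}
\label{thm:hardness}
For every $\varepsilon\in(0,1/2)$ and every sufficiently large constant $w$, it is PPAD-hard to find an agreeable set of size at most
\[\frac{m+nw^{1/2-\varepsilon}}{2}\]
for $w$-local monotonic submodular utilities. This holds even if $n<m$, each item is relevant to at most $w^{\varepsilon}$ agents, and all utilities are integers bounded by a constant depending only on $\varepsilon$ and $w$.
\end{theorem}

The plan is as follows. We divide the items into blocks of size $k$, where $k$ is a little smaller than $w$, and encode the part of $T$ in a block as a vector in $\{-1,1\}^k$. There is a list of $k^2$ signed sums of the coordinates such that, for every such vector, nearly all the sums have magnitude about $\sqrt{k}$. If two agents with opposite tastes both cared about one of the large sums, then about $\sqrt{k}$ extra items would be needed to satisfy them. Combining a hard problem with a system of high discrepancy is an idea that Charikar et al.\ \cite{CharikarNeNi11} used for NP-hardness. Our difficulty is that any fixed sum can easily be made zero. The agents must therefore choose their sum as a function of $T$, and the choice must vary slowly with $T$.

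By Lemma~\ref{lem:existence}, no such rule can work for all $T$. We construct a rule that fails only on sets $T$ from which a $\delta$-solution can be read off. It descends a binary tree whose leaves are the $k^2$ sums, and at each level it uses a rounding device to turn most of its fractional decisions into definite ones. The device amplifies small changes by a large constant, so we cannot afford to feed the output of one level into the device of the next. Instead, every level reads its input directly from $T$. The sensitivities of the levels then add up instead of multiplying.

To obtain submodularity we have to control second differences as well as first differences. For $L\geq 1$, call a twice continuously differentiable function $f$ on a product of intervals \emph{$L$-smooth} if
\[\sum_j|\partial_jf|\leq L\qquad\text{and}\qquad\sum_{j,j'}|\partial_j\partial_{j'}f|\leq L^2\]
at every point. An average of $L$-smooth functions is $L$-smooth. By the chain rule, substituting $L'$-smooth functions for the variables of an $L$-smooth function gives a $2LL'$-smooth function, since the two sums are then at most $LL'$ and $(L^2+L)L'^2$. We use the smooth step function
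\[\sigma(t)=\frac{15c-10c^3+3c^5}{8},\qquad\text{where }c=\clip(t).\]
It is odd, nondecreasing and twice continuously differentiable. It equals $1$ for $t\geq 1$, and satisfies $|\sigma'|\leq 2$ and $|\sigma''|\leq 3$.

Our first lemma provides the rounding device. Its basic step is the classical one by which a map without fixed points yields a retraction to the boundary, and we amplify this step using walks on an expander \cite{AjtaiKoSz87}. Gao et al.\ \cite{GaoRoRu24} proved a result in a similar spirit for Sperner colorings given by circuits. Here we need the device to be local, and its smoothness to be independent of the instance.

\begin{lemma}
\label{lem:rounding}
For every rational $\eta\in(0,1)$ there is a constant $C\geq 1$ for which the following holds. Given a \PC{} instance, one can construct in polynomial time a set $W$ and functions $\pi_p:\R^W\rightarrow[0,1]$, $p\in W$, with the following properties.
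\begin{enumerate}
\item[(a)] Each $\pi_p$ is $C$-smooth and depends on at most $C$ coordinates. Each coordinate is used by at most $C$ of the functions.
\item[(b)] If $z_p\geq 1$ then $\pi_p(z)=1$, and if $z_p\leq-1$ then $\pi_p(z)=0$.
\item[(c)] Given a rational $z$ such that $\pi_p(z)\notin\{0,1\}$ for more than $\eta|W|$ indices $p$, one can compute a $\delta$-solution in polynomial time.
\end{enumerate}
Up to renaming coordinates, the $\pi_p$ come from a finite list, depending only on $\eta$, of piecewise polynomial functions with rational coefficients.
\end{lemma}

\begin{proof}
We first express the instance as a continuous map $\Phi:[-1,1]^V\rightarrow[-\frac12,\frac12]^V$. For a NAND gate with inputs $a,a'$ and output $v$, let
\[\Phi_v(z)=-\tfrac12\clip(4\min\{z_a,z_{a'}\}).\]
For a PURIFY gate with input $a$ and outputs $v,v'$, let
\[\Phi_v(z)=\tfrac12\clip(8z_a+1),\qquad\Phi_{v'}(z)=\tfrac12\clip(8z_a-1).\]
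Read a coordinate as $1$ if it is at least $\frac14$, as $0$ if it is at most $-\frac14$, and as $\bot$ otherwise. By inspection, a gate is satisfied whenever $|z_v-\Phi_v(z)|\leq\frac14$ for each of its outputs $v$. There are at least $|V|/2$ gates, so we obtain a $\delta$-solution from any $z$ such that
\begin{equation}
\label{eq:fixedpoint}
\Pr_{v\in V}\left[|z_v-\Phi_v(z)|>\tfrac14\right]\leq\frac{\delta}{2}.
\end{equation}

Let $R=\lceil 256/(\delta\eta^2)\rceil$. Place the expander of Lemma~\ref{lem:expander} on $V$, and let $W$ be the set of its $|V|d^{R-1}$ walks with $R-1$ steps. We write $p_1,\dots,p_R$ for the vertices of a walk $p$. Starting from $z^0\in[-1,1]^W$, define for $j=1,\dots,R$
\begin{align*}
\rho^j_p&=\min\left\{1,\,4\left(1-|z^{j-1}_p|\right)\right\} && (p\in W),\\
\bar z^j_v&=\frac{\E_p[\rho^j_pz^{j-1}_p\mid p_j=v]}{\max\{\eta/2,\ \E_p[\rho^j_p\mid p_j=v]\}} && (v\in V),\\
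z^j_p&=\clip\left(8\left(z^{j-1}_p-\Phi_{p_j}(\bar z^j)\right)\right) && (p\in W).
\end{align*}
Thus round $j$ groups the walks by their $j$th vertex, averages the coordinates that have not yet reached $\pm1$, and pushes each coordinate away from the value that $\Phi$ assigns to its group.

A coordinate that equals $1$ or $-1$ never changes again. The sets $U_j=\{p:|z^j_p|<1\}$ therefore decrease with $j$, and $\rho^j$ vanishes outside $U_{j-1}$. Moreover,
\begin{equation}
\label{eq:unrounded}
p\in U_j\quad\Longrightarrow\quad|z^{j-1}_p-\Phi_{p_j}(\bar z^j)|<\tfrac18\quad\Longrightarrow\quad|z^{j-1}_p|<\tfrac58\quad\Longrightarrow\quad\rho^j_p=1.
\end{equation}

We claim that if $|U_R|>\eta|W|$, then one of $\bar z^1,\dots,\bar z^R$ satisfies \eqref{eq:fixedpoint}. Define
\[f_j(v)=\Pr[p\in U_{j-1}\setminus U_j\mid p_j=v],\qquad g_j(v)=\Pr[p\in U_R\mid p_j=v]-\Pr[p\in U_R].\]
Each $p_j$ is uniform on $V$, so $\sum_j\E f_j\leq 1$ and every $g_j$ has mean zero. Let $\Sigma=\sum_j\E[g_j^2]$ and $g(p)=\sum_jg_j(p_j)$. By expansion,
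\[\E[g^2]\leq\sum_{j,j'}2^{-|j-j'|}\sqrt{\E[g_j^2]\,\E[g_{j'}^2]}\leq 3\Sigma.\]
On the other hand, $\Sigma=\E[\mathbf{1}_{U_R}\cdot g]\leq\sqrt{\E[g^2]}$. It follows that $\Sigma\leq 3$, and so some $j$ has $\E f_j+\E[g_j^2]\leq 4/R$. Fix this $j$, and call $v$ \emph{good} if $g_j(v)\geq-\eta/2$ and $f_j(v)\leq\eta/32$. By Markov's inequality, the fraction of nodes that are not good is at most
\[\frac{4}{\eta^2}\E[g_j^2]+\frac{32}{\eta}\E f_j\leq\frac{128}{\eta^2R}\leq\frac{\delta}{2}.\]
For a good $v$, \eqref{eq:unrounded} gives $\E[\rho^j_p\mid p_j=v]\geq\Pr[p\in U_R\mid p_j=v]\geq\eta/2$. Hence $\bar z^j_v$ is the $\rho^j$-weighted average of $z^{j-1}_p$ over the walks with $p_j=v$. The walks in $U_j$ contribute values within $\frac18$ of $\Phi_v(\bar z^j)$. All other walks of positive weight lie in $U_{j-1}\setminus U_j$ and contribute values within $2$ of it. Therefore
\[|\bar z^j_v-\Phi_v(\bar z^j)|\leq\frac18+2\cdot\frac{\eta/32}{\eta/2}=\frac14,\]
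which proves the claim.

It remains to make the construction smooth. In a single round, each new coordinate depends on at most $1+2d^{R-1}$ old ones, and each old coordinate affects at most this many new ones. So $z^R_p$ is a continuous function of a bounded number of coordinates of $z^0$, and each coordinate of $z^0$ affects a bounded number of these functions. Each function is given by a formula of bounded size with constants from a fixed finite set. Up to renaming coordinates, there are thus only finitely many possibilities for it, regardless of the instance.

For each possibility, use the Weierstrass approximation theorem to fix a polynomial in the same variables, with rational coefficients, that is within $\frac12$ of the function on the cube. Let $Q_p$ be the polynomial for $z^R_p$, and set
\[\pi_p(z)=\tfrac12\left(1+\sigma(2Q_p(z^0))\right),\qquad\text{where }z^0=(\sigma(z_{p'}))_{p'\in W}.\]
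These functions come from a finite list and have bounded first and second derivatives, so (a) holds for some constant $C$. If $z^R_p=1$ then $\pi_p(z)=1$, and if $z^R_p=-1$ then $\pi_p(z)=0$. This gives (b), and together with the claim it gives (c).
\end{proof}

The list of signed sums comes from a routine probabilistic argument, which can be found in Appendix~\ref{app:signs}.

\begin{lemma}
\label{lem:signs}
For every positive integer $k$ and every $\tau\geq 1$, there is a list of $k^2$ vectors in $\{-1,1\}^k$ such that for each $\xi\in\{-1,1\}^k$, at most a $4\tau/\sqrt{k}$ fraction of the vectors $a$ in the list satisfy $|\langle a,\xi\rangle|<\tau$.
\end{lemma}

We now come to the central step. It produces slowly varying set functions that change sign under complementation, and yet are hard to make small simultaneously, even on average.

\begin{lemma}
\label{lem:functions}
Fix $\gamma\in(0,1/2)$ and a sufficiently large power $k$ of $4$, and let $r=\lceil k^{1/2-\gamma}\rceil$. Given a \PC{} instance, one can construct in polynomial time a set $S$, a partition of $S$ into blocks $X_b$, $b\in B$, of size $k$, and functions $F_b:2^S\rightarrow[-1,1]$, $b\in B$, with the following properties.
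\begin{enumerate}
\item[(i)] $F_b(S\setminus T)=-F_b(T)$ for all $T$.
\item[(ii)] $F_b(T)$ depends only on $T\cap S_b$, where $S_b$ is a union of at most $k^{\gamma}$ blocks. Each block is contained in at most $k^{\gamma}$ of the sets $S_b$.
\item[(iii)] $|D_xF_b|\leq 1/r$ and $|D_xD_{x'}F_b|\leq 1/r^2$ everywhere.
\item[(iv)] Given a set $T$ with $\E_{b}|F_b(T)|<k^{-\gamma}$, one can compute a $\delta$-solution in polynomial time.
\end{enumerate}
The tables of the $F_b$ are rational and come from a finite list depending only on $\gamma$ and $k$.
\end{lemma}

\begin{proof}
Choose a rational $\eta\in(0,1)$ so small that $\nu=2\log_2\frac{1}{1-\eta}$ satisfies $2\nu\log_2d<\gamma$. In particular, $2\nu<\gamma$. Let $C$, $W$ and $\pi_p$ be given by Lemma~\ref{lem:rounding}, and note that $\eta$ and $C$ do not depend on $k$. Set
\[h=2\log_2k,\qquad\theta=(1-\eta)^h=k^{-\nu},\qquad\tau=\frac{\theta\sqrt{k}}{16},\qquad\kappa=\frac{\theta}{2h},\qquad\lambda=\frac{\theta\kappa}{8hC^2}.\]
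For large $k$ we have $\tau\geq 1$. Index the $k^2=2^h$ vectors of Lemma~\ref{lem:signs} as $a_s$, $s\in\{0,1\}^h$. For $j=1,\dots,h$, let $H_j$ be the $\lceil\log_2(1/\lambda)\rceil$th power of the expander on the vertex set $W^{h-j}$. Its random walk matrix shrinks functions of mean zero by a factor of at least $1/\lambda$ in the $2$-norm, and its degree $\Delta$ is at most $(2/\lambda)^{\log_2d}$.

(Construction) Let $B=W^h$. This set has polynomial size because $h$ is a constant. Given $T$, let $\xi_b\in\{-1,1\}^k$ have an entry $1$ for each item of $X_b$ in $T$, and an entry $-1$ for each other item of $X_b$. For $s\in\{0,1\}^h$, put
\[y_{b,s}=\frac{\langle a_s,\xi_b\rangle}{\tau}\qquad\text{and}\qquad e_s(b)=1-\sigma(y_{b,s})^2.\]
The \emph{defect} $e_s(b)$ lies in $[0,1]$ and vanishes when $|\langle a_s,\xi_b\rangle|\geq\tau$. For strings $s$ of length less than $h$, define $e_s(b)=\frac12(e_{s0}(b)+e_{s1}(b))$. For the empty string, Lemma~\ref{lem:signs} gives
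\begin{equation}
\label{eq:rootdefect}
e_{\emptyset}(b)\leq\frac{4\tau}{\sqrt{k}}=\frac{\theta}{4}\qquad\text{for all }b.
\end{equation}

Consider a level $j\in\{1,\dots,h\}$ and a string $s$ of length $j-1$. Write $b=(\alpha,p,\beta)$ with $\alpha\in W^{j-1}$, $p\in W$ and $\beta\in W^{h-j}$. Define $z^{s,\alpha,\beta}\in\R^W$ and $q_s(b)\in[0,1]$ by
\begin{equation}
\label{eq:local}
z^{s,\alpha,\beta}_{p'}=\frac{1}{\kappa}\E_{\beta'\sim\beta}\left[e_{s0}(\alpha,p',\beta')-e_{s1}(\alpha,p',\beta')\right],\qquad q_s(b)=\pi_p(z^{s,\alpha,\beta}),
\end{equation}
where $\beta'$ is a random neighbor of $\beta$ in $H_j$. We regard $q_s(b)$ as the probability that block $b$ moves from $s$ to $s1$. Accordingly, let $P_\emptyset(b)=1$, $P_{s1}(b)=P_s(b)q_s(b)$ and $P_{s0}(b)=P_s(b)(1-q_s(b))$, and define
\begin{equation}
\label{eq:F}
F_b(T)=\sum_{s\in\{0,1\}^h}P_s(b)\,\sigma(y_{b,s}).
\end{equation}
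This is a formula of bounded size, built from a fixed finite set of functions that take rational values at rational points. The assertions about the tables and the running time of the construction follow.

(Symmetry and locality) Complementing $T$ negates every $y_{b,s}$ and leaves all defects unchanged, which proves (i). Apart from $b$ itself, $F_b$ depends only on the blocks $(\alpha,p',\beta')$ for which, at some level $j$, we have $b=(\alpha,p,\beta)$, the function $\pi_p$ uses coordinate $p'$, and $\beta'$ is adjacent to $\beta$ in $H_j$. By Lemma~\ref{lem:rounding}(a), both counts in (ii) are at most
\[1+hC\Delta\leq k^{2\nu\log_2d+o(1)}\leq k^{\gamma}\]
for large $k$.

(Smoothness) Treat the $y_{b,s}$ as independent real variables. The function $1-\sigma^2$ is $4$-smooth, and hence so is every defect. The coordinates of $z^{s,\alpha,\beta}$ are then $(8/\kappa)$-smooth, and each $q_s(b)$ is $(16C/\kappa)$-smooth. This bound is the same at all levels, because \eqref{eq:local} involves only defects and no other $q_{s'}$.

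Now view \eqref{eq:F} as a polynomial $\Gamma$ in the variables $q_s(b)\in[0,1]$ and $\sigma(y_{b,s})\in[-1,1]$, and divide these variables into $h+1$ groups according to the length of $s$. We have $|\Gamma|\leq 1$, and $\Gamma$ is affine in each group. So the absolute values of the first derivatives in one group sum to at most $2$, and second derivatives within a group vanish.

Consider next two different groups. Let $\Gamma'$ be the sum of the first derivatives of $\Gamma$ in the group with shorter strings. It is bounded by $2$ and is affine in the other group, so the absolute values of its derivatives in that group sum to at most $4$. These are exactly the mixed derivatives of $\Gamma$ that can be nonzero, since the variable of a longer string interacts only with the variable of its own prefix. Thus $\Gamma$ is $2(h+1)$-smooth, and $F_b$ is an $L$-smooth function of $y$ with $L=64C(h+1)/\kappa$.

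Adding an item to $T$ translates $y$ by a fixed vector whose entries have absolute value at most $2/\tau$. Integrating along one or two such vectors gives $|D_xF_b|\leq 2L/\tau$ and $|D_xD_{x'}F_b|\leq(2L/\tau)^2$. Since $\tau/(2L)=k^{1/2-2\nu-o(1)}\geq r$ for large $k$, this proves (iii).

(Soundness) Fix $T$. We compare the descent above with an idealized one that averages over all $\beta$ instead of over neighbors. By induction on length, we declare certain prefixes $\alpha$ of elements of $B$ to be \emph{alive}, and give each of them a binary string $s(\alpha)$ of the same length. The empty prefix is alive. If $\alpha\in W^{j-1}$ is alive, where $j\leq h$, and $s=s(\alpha)$, define $z^{\alpha}\in\R^W$ by
\[z^{\alpha}_p=\frac{1}{\kappa}\E_{\beta\in W^{h-j}}\left[e_{s0}(\alpha,p,\beta)-e_{s1}(\alpha,p,\beta)\right].\]
The prefix $(\alpha,p)$ is alive if $\pi_p(z^{\alpha})\in\{0,1\}$, and its string is then $s$ followed by this bit.

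All the vectors $z^{\alpha}$ can be computed in polynomial time. If one of them meets the condition of Lemma~\ref{lem:rounding}(c), we obtain a $\delta$-solution. Assume that none does. We will show that $\E_b|F_b(T)|\geq\theta/4$. As $\theta/4\geq k^{-\gamma}$ for large $k$, this proves (iv).

Let $b_{\leq j}$ denote the prefix of $b$ of length $j$, and let $I_j(b)$ be the indicator that it is alive. By our assumption, at least a $1-\eta$ fraction of the one-step extensions of each alive prefix are alive, so
\begin{equation}
\label{eq:alive}
\E_b I_h(b)\geq(1-\eta)^h=\theta.
\end{equation}

Next, we bound the defect along the idealized descent. Let $(\alpha,p)$ be alive and let $s=s(\alpha)$. If the new bit is $1$, then $z^{\alpha}_p>-1$ by Lemma~\ref{lem:rounding}(b), and if it is $0$, then $z^{\alpha}_p<1$. Since $e_s$ is the mean of $e_{s0}$ and $e_{s1}$, in both cases
\[\E_\beta e_{s(\alpha,p)}(\alpha,p,\beta)\leq\E_\beta e_s(\alpha,p,\beta)+\frac{\kappa}{2}.\]
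Defects are nonnegative, so the quantity $\E_b[I_j(b)\,e_{s(b_{\leq j})}(b)]$ grows by at most $\kappa/2$ when $j$ increases by one. Here and below, terms with $I_j(b)=0$ are zero. Together with \eqref{eq:rootdefect}, this yields
\begin{equation}
\label{eq:defect}
\E_b\left[I_h(b)\,e_{s(b)}(b)\right]\leq\frac{\theta}{4}+\frac{h\kappa}{2}=\frac{\theta}{2}.
\end{equation}

Finally, we show that the actual descent follows the idealized one. Let $\alpha\in W^{j-1}$ be alive and let $s=s(\alpha)$. The difference $e_{s0}-e_{s1}$ takes values in $[-1,1]$, so the expansion of $H_j$ gives $\E_\beta|z^{s,\alpha,\beta}_{p'}-z^{\alpha}_{p'}|\leq\lambda/\kappa$ for every $p'$. By Lemma~\ref{lem:rounding}(a), for every $p$ we get
\[\E_\beta\left|q_s(\alpha,p,\beta)-\pi_p(z^{\alpha})\right|\leq\frac{C^2\lambda}{\kappa}=\frac{\theta}{8h}.\]
If $b=(\alpha,p,\beta)$ is alive, then $P_{s(b)}(b)$ is a product of $h$ factors in $[0,1]$, of which the $j$th is $1-|q_s(b)-\pi_p(z^{\alpha})|$. Hence $1-P_{s(b)}(b)$ is at most the sum of these $h$ errors. Since $I_h\leq I_{j-1}$ and $I_{j-1}(b)$ depends only on $\alpha$, it follows that
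\begin{equation}
\label{eq:follow}
\E_b\left[I_h(b)\left(1-P_{s(b)}(b)\right)\right]\leq\frac{\theta}{8}.
\end{equation}
For alive $b$, the definition \eqref{eq:F} and the inequality $|\sigma|\geq\sigma^2$ show that
\[|F_b(T)|\geq|\sigma(y_{b,s(b)})|-2\left(1-P_{s(b)}(b)\right)\geq 1-e_{s(b)}(b)-2\left(1-P_{s(b)}(b)\right).\]
Combining this with \eqref{eq:alive}, \eqref{eq:defect} and \eqref{eq:follow}, we conclude that $\E_b|F_b(T)|\geq\theta-\theta/2-\theta/4=\theta/4$.
\end{proof}

To prove Theorem~\ref{thm:hardness}, it remains to turn each $F_b$ into two agents with opposite tastes. We make their utilities monotonic and submodular by adding a concave function of the number of relevant items received. This function must have a small slope, or a few extra items would satisfy both agents. We achieve this by switching $F_b$ off unless roughly half of the relevant items are received, so that curvature is needed only in a narrow range.

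\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $\gamma=\varepsilon/4$, and let $k$ be the largest power of $4$ with $k^{1+\gamma}\leq w$. Given a \PC{} instance, apply Lemma~\ref{lem:functions}. For $b\in B$, let
\[t_b(T)=|T\cap S_b|-\frac{|S_b|}{2}.\]
This is an integer, and it changes sign when $T$ is complemented. Define a function $\chi$ on the reals and a function $\psi$ on the integers by
\[\chi(t)=\frac{1+\sigma(2-|t|/r)}{2},\qquad\psi(0)=0,\qquad\psi(t+1)-\psi(t)=\frac{22}{r}-\frac{20}{r}\clip\left(\frac{t}{4r}\right).\]
The function $\chi$ is even, takes values in $[0,1]$, equals $1$ for $|t|\leq r$, and vanishes for $|t|\geq 3r$. It satisfies $|\chi'|\leq 1/r$ and $|\chi''|\leq 2/r^2$. The increments of $\psi$ lie between $2/r$ and $42/r$. Its second difference $\psi(t+2)-2\psi(t+1)+\psi(t)$ is never positive, and equals $-5/r^2$ for $-4r\leq t<4r$.

Put $G_b(T)=\chi(t_b(T))F_b(T)$. For each $b\in B$ we create three agents, with utilities
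\[u_b^0(T)=|T\cap X_b|\qquad\text{and}\qquad u_b^{\pm}(T)=\psi(t_b(T))\pm G_b(T)+c_b^{\pm},\]
where the constants $c_b^{\pm}$ give the empty set utility zero. Thus $n=3|B|<k|B|=m$. By (ii), the utilities are $w$-local, and each item is relevant to at most $2k^{\gamma}+1\leq w^{\varepsilon}$ agents for large $w$. The tables are rational and come from a finite list, so after scaling by a common constant, their entries are bounded integers. Scaling does not affect agreeability, and we continue with the unscaled utilities.

(Monotonicity and submodularity) Only $u_b^{\pm}$ needs checking. Let $x,x'\in S_b\setminus T$ be distinct, and write $t=t_b(T)$ and $\chi_j=\chi(t+j)$. By (iii),
\[|D_xG_b(T)|=|\chi_1D_xF_b(T)+(\chi_1-\chi_0)F_b(T)|\leq\frac{2}{r}.\]
This is at most the increment of $\psi$, so $u_b^{\pm}$ is monotonic. Similarly,
\begin{align*}
D_xD_{x'}G_b(T)={}&\chi_1D_xD_{x'}F_b(T)+(\chi_2-\chi_1)\left(F_b(T\cup\{x,x'\})-F_b(T)\right)\\
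&+(\chi_2-2\chi_1+\chi_0)F_b(T),
\end{align*}
which has absolute value at most $1/r^2+2/r^2+2/r^2=5/r^2$. It vanishes unless $-3r-1\leq t\leq 3r-1$, and in that range the second difference of $\psi$ is $-5/r^2$. Hence $u_b^{\pm}$ is submodular.

(Soundness) Let $T$ be an agreeable set of size at most $(m+nw^{1/2-\varepsilon})/2$. Such a set exists by Lemma~\ref{lem:existence}. Fix $b$ and write $t=t_b(T)$. By (i),
\[0\leq u_b^{\pm}(T)-u_b^{\pm}(S\setminus T)=\psi(t)-\psi(-t)\pm 2G_b(T)\]
for both signs. Since $\psi$ is strictly increasing, this forces $t\geq 0$, and $2|G_b(T)|\leq\psi(t)-\psi(-t)\leq 84t/r$. If $t\leq r$ then $G_b(T)=F_b(T)$, and if $t>r$ then $|F_b(T)|\leq 1<t/r$. In either case,
\[|F_b(T)|\leq\frac{42}{r}\,t_b(T).\]

The agents with utilities $u_b^0$ ensure that the surplus $|T\cap X_b|-k/2$ of every block is nonnegative. The surpluses add up to $|T|-m/2$, and $t_b(T)$ is the total surplus of the blocks in $S_b$. By (ii), therefore,
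\[\sum_{b\in B}t_b(T)\leq k^{\gamma}\left(|T|-\frac{m}{2}\right)\leq\frac32\,|B|\,k^{\gamma}w^{1/2-\varepsilon}.\]
From $w<(4k)^{1+\gamma}$ we get $w^{1/2-\varepsilon}\leq 4k^{1/2-\varepsilon+\gamma/2}$. Using $r\geq k^{1/2-\gamma}$ and $\varepsilon=4\gamma$, we find that
\[\E_b|F_b(T)|\leq\frac{63\,k^{\gamma}w^{1/2-\varepsilon}}{r}\leq 252\,k^{-3\gamma/2}<k^{-\gamma}\]
when $w$ is large. By (iv), we can compute a $\delta$-solution from $T$ in polynomial time, and the theorem follows from Lemma~\ref{lem:pcp}.
\end{proof}

\section{Kneser Graphs and Consensus Halving}
\label{sec:consequences}

Lemma~\ref{lem:existence} has been derived both from Lov\'asz's theorem \cite{Suksompong16,ManurangsiSu19} and from consensus halving \cite{GoldbergHoIg22}. Each derivation is an efficient reduction, and so carries Theorem~\ref{thm:hardness} over to the corresponding problem. We recall the two short arguments in order to see what they give for our instances.

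Lov\'asz's theorem says that for $m\geq 2\ell$, the $\ell$-element subsets of an $m$-element set cannot be covered by $m-2\ell+1$ intersecting families. In the associated problem {\normalfont\scshape Kneser}, a circuit colors these subsets with $m-2\ell+1$ colors, and the task is to find two disjoint subsets of the same color. Our instances need no circuit. Call a family of subsets a \emph{$w$-junta} if membership in it is determined by $w$ specified elements, so that it can be given by a table.

\begin{corollary}
There is a constant $w$ for which the following problem is PPAD-hard: given $\ell\leq m/2$ and at most $m-2\ell+1$ intersecting $w$-juntas on a set of size $m$, find an $\ell$-element subset that belongs to none of them. In particular, {\normalfont\scshape Kneser} is PPAD-hard.
\end{corollary}

\begin{proof}
Take an instance from Theorem~\ref{thm:hardness} and let $\ell=\lceil(m-n)/2\rceil$, so that $n\leq m-2\ell+1$. The family $\mathcal{F}_i=\{A:u_i(A)>u_i(S\setminus A)\}$ is a $w$-junta. It is intersecting, because disjoint members $A,A'$ would satisfy
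\[u_i(A)>u_i(S\setminus A)\geq u_i(A')>u_i(S\setminus A')\geq u_i(A).\]
If an $\ell$-element set lies in no $\mathcal{F}_i$, then its complement is agreeable and has size $\lfloor(m+n)/2\rfloor$. For the last assertion, color each $\ell$-element set by the first family containing it, or by color $1$ if there is none. Of two disjoint sets with the same color, at least one lies in no family.
\end{proof}

In consensus halving for a set of items, the items may be split. A fractional set is a vector $z\in[0,1]^S$, and an item $x$ is \emph{cut} if $0<z_x<1$. We extend $u_i$ to fractional sets multilinearly: $u_i(z)$ is the expected utility of a set containing each item $x$ independently with probability $z_x$. The vector $z$ is an \emph{$\varepsilon'$-approximate consensus halving} if $|u_i(z)-u_i(\mathbf{1}-z)|\leq\varepsilon'u_i(S)$ for all $i$. An exact one with at most $n$ cut items always exists (see \cite{GoldbergHoIg22}).

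\begin{corollary}
For every constant $K\geq 1$ there are constants $w$ and $\varepsilon'>0$ such that finding an $\varepsilon'$-approximate consensus halving with at most $Kn$ cut items is PPAD-hard, even for multilinear extensions of $w$-local monotonic submodular utilities.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hardness} with $\varepsilon=1/4$ and a large $w\geq K^4$. Choose the constant $\varepsilon'$ so that $\varepsilon'u_i(S)<1$ for the bounded integer utilities in the theorem. Let $z$ be a solution. Replacing $z$ by $\mathbf{1}-z$ if necessary, we may assume that it has no more ones than zeros. Then $T=\{x:z_x>0\}$ has size at most $(m+Kn)/2$. By monotonicity,
\[u_i(T)\geq u_i(z)>u_i(\mathbf{1}-z)-1\geq u_i(S\setminus T)-1\]
for every $i$. Since the utilities of sets are integers, $T$ is agreeable.
\end{proof}

\section{Conclusion}

We have considered agreeable sets for agents who care about at most $w$ items each and state their preferences in full. Beyond half of the items, such a group needs only half an item per member. An efficient algorithm can get by with $\sqrt{w}/2$ items per member, and improving the exponent of $w$ by any constant is PPAD-hard, even when the utilities are submodular.

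Several questions remain. First, we have not determined the exact complexity class of the problem. It lies in PPA, by the reduction in Section~\ref{sec:consequences} and a result of Haviv \cite{Haviv22}, but we do not know whether it lies in PPAD. Second, our utilities need not be responsive, that is, consistent with a ranking of single items, and the construction does not seem to adapt to that class or to gross substitutes. Can the bound $(m+n)/2$ be attained efficiently there? Finally, the constant $w$ in our proof is very large. It would be interesting to find the smallest $w$ for which attaining $(m+n)/2$ is hard.

\appendix

\section{Existence of the Sign Vectors}
\label{app:signs}

Here we verify that a random list of vectors has the property required in Lemma~\ref{lem:signs}. Since $k$ is a constant in our reduction, a suitable list can be fixed in advance.

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
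Fix $\xi\in\{-1,1\}^k$ and let $a\in\{-1,1\}^k$ be uniformly random. The possible values of $\langle a,\xi\rangle$ are spaced two apart, so at most $\tau+1\leq 2\tau$ of them lie in $(-\tau,\tau)$. Each value has probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\leq 1/\sqrt{k}$. Hence $\Pr[|\langle a,\xi\rangle|<\tau]\leq 2\tau/\sqrt{k}$.

Now draw $k^2$ vectors independently. If more than a $4\tau/\sqrt{k}$ fraction of them satisfy $|\langle a,\xi\rangle|<\tau$, then this fraction exceeds its expectation by at least $2/\sqrt{k}$. By Hoeffding's inequality, this happens with probability at most $\exp(-2k^2\cdot 4/k)=e^{-8k}$. As $2^ke^{-8k}<1$, some list works for all $\xi$ simultaneously.
\end{proof}

\end{document}
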